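\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem2}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Wild Kummer Varieties]{Rationality and Calabi--Yau Models of Wild Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p=2$, we determine all Kummer varieties of dimension at least three that are rational or have a smooth minimal model. Only the superspecial threefold is rational. Smooth minimal models exist exactly for one family of supersingular threefolds and for the superspecial fourfold. They are Calabi--Yau varieties that do not lift to characteristic zero.
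\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider an abelian variety $A$ of dimension $g$ over an algebraically closed field $k$ of characteristic $p$, with sign involution $\iota$ and Kummer variety $X=A/\iota$. For $g=2$ and $p\neq2$, the minimal resolution of $X$ is a K3 surface. Shioda \cite{shioda} and Katsura \cite{katsura} proved that for $p=2$ it is rational if $A$ is supersingular, and a K3 surface otherwise. For $g\geq3$ and $p\neq 2$, the singularities of $X$ are terminal, and $X$ is neither rational nor birational to a smooth projective variety with trivial canonical class.

We settle the remaining case $g\geq3$, $p=2$. Schilson \cite{schilson} found equations for the singularities when $A$ is ordinary or a product of elliptic curves. He asked whether the superspecial Kummer variety is (uni-)rational for some $g>2$, and left its rationality open for $g=3$. Totaro \cite{totaro} showed that the singularity of $\Gm^3/\iota$, which is that of an ordinary Kummer threefold, is terminal. It turns out that both outcomes of the theorem of Shioda and Katsura occur again in higher dimension, and that all occurrences can be listed.

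Our first step is to attach rational weights to $A$ and to express through them the volume of $X$ over a local field $\FF_q(\!(t)\!)$. This amounts to evaluating, for a non-linear action, the sum in Yasuda's wild McKay correspondence \cite{yasuda}. A rational Kummer variety has infinite volume, whereas a smooth minimal model forces the suitably normalized volume to be an integer. Three cases survive these tests, and in each of them $A$ has an elliptic factor. We treat them by means of the resulting elliptic fibration on $X$.

Let $E$ be the supersingular elliptic curve $y^2+y=x^3$. A \emph{Calabi--Yau variety} is a smooth projective variety $Y$ with $K_Y\sim0$ and $H^i(Y,\OO_Y)=0$ for $0<i<\dim Y$.

\begin{theorem2}
Let $k$ be algebraically closed of characteristic $2$, and let $X$ be the Kummer variety of an abelian variety $A$ over $k$ of dimension $g\geq3$.
\begin{itemize}
\item[$(i)$] If $A\cong E^3$, then $X$ is rational. For every other $A$, the variety $X$ has canonical singularities and is not separably uniruled; in particular, it is not rational.
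\item[$(ii)$] $X$ is birational to a smooth projective variety with nef canonical class if and only if $A\cong E^4$ or $A\cong B\times E$, where $B\not\cong E^2$ is a supersingular abelian surface.
\item[$(iii)$] In these two cases $X$ is birational to a Calabi--Yau variety that does not lift to characteristic zero. Its odd Betti numbers vanish, and the even ones are
\[
1,\,23,\,23,\,1\ \text{ for } B\times E,\qquad 1,\,29,\,156,\,29,\,1\ \text{ for } E^4.
\]
\end{itemize}
\end{theorem2}

Non-liftable Calabi--Yau threefolds were first found by Hirokado \cite{hirokado} and Schr\"oer \cite{schroeer}; see \cite{bcco} for a recent example with $p=5$, and \cite{az} for examples of higher dimension with $p\geq5$. Our threefolds have the same Betti numbers as Schr\"oer's.

Section~1 gives a normal form for the sign involution, and Section~2 the volume formula. The negative statements of the theorem are deduced in Section~3. Sections~4, 5 and~6 deal with $E^3$, $B\times E$ and $E^4$, respectively. The proof is completed in Section~7, and Section~8 collects some questions. From now on, $k$ has characteristic $2$.

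\section{A normal form for the sign involution}

A \emph{type} consists of a permutation $\pi$ of $\{1,\dots,g\}$ and integers $h_1,\dots,h_g\geq1$. Its \emph{weights} are the unique solution of
\begin{equation}\label{weights}
2^{h_i}\,w_{\pi(i)}=w_i+1,\qquad 1\leq i\leq g.
\end{equation}
If $H$ is the sum of the $h_j$ over the cycle of $\pi$ containing $i$, then $(2^H-1)w_i$ is a positive integer. So $w_i$ has odd denominator and, by \eqref{weights}, odd numerator. Looking at the largest weight gives $0<w_i\leq1$. We put $\lambda=w_1+\dots+w_g$.

\begin{prop}\label{normal}
Let $A$ be an abelian variety of dimension $g$ with $2^r$ points of order at most $2$. There are a type with $\sum h_i=2g-r$ and a regular system of parameters $u_1,\dots,u_g$ of $\OO_{A,0}$ such that
\begin{equation}\label{form}
\iota^*u_i\equiv u_i+u_{\pi(i)}^{2^{h_i}}\pmod J.
\end{equation}
Here $u_i$ has weight $w_i$, and $J$ is generated by the monomials of weight $>2$. Moreover, $r>0$ iff some $w_i=1$, and $A\cong E^g$ iff all $h_i\geq2$.
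\end{prop}

\begin{proof}
Let $M$ be the Cartier module of $2$-typical curves of the formal group $\hat A$. It is free of rank $2g-r$ over the Witt vectors. By Kraft's classification (\cite{kraft}, see also \cite{moonen}), $M/2M$ has a basis with a permutation $\varphi$ such that every basis vector $e$ satisfies
\[
Fe=\varphi(e),\ V\varphi(e)=0\qquad\text{or}\qquad Fe=0,\ V\varphi(e)=e.
\]
Lift the vectors of the first kind to $\gamma_1,\dots,\gamma_g\in M$. They form a basis of $M/VM$. As $V$ is nilpotent on $M/2M$, following the cycles of $\varphi$ gives a type with $\sum h_i=2g-r$ and
\begin{equation}\label{kraft}
F\gamma_{\pi(i)}=V^{h_i-1}\gamma_i+2m_{\pi(i)},\qquad m_j\in M.
\end{equation}
We have $r>0$ iff $F$ is not nilpotent on $M/2M$. This means that $h_i=1$ along a whole cycle, or equivalently that some weight is $1$. The $a$-number $\dim M/(FM+VM)$ counts the $i$ with $h_i\geq2$, and it equals $g$ iff $A\cong E^g$ (\cite{oort}, Theorem~2).

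Replacing $\gamma_j$ by $\gamma_j-Vm_j$ turns the error term of \eqref{kraft} into $V^{h_i}m_i$. Hence the structure equations
\[
F\gamma_j=\sum_{n\geq1}\sum_l V^{n-1}[c_{nlj}]\gamma_l
\]
have the following shape for $j=\pi(i)$: we have $c_{h_i,i,j}=1$, and every other non-zero $c_{nlj}$ has $n>h_i$. We use the coordinates $(u_j)\mapsto\sum\gamma_j(u_j)$ on $\hat A$.

By Cartier theory (\cite{zink}, Chapter~IV), the group law is a specialization of the one defined by the same equations over the polynomial ring $\mathbb{Z}_{(2)}[c_{nlj}]$. The logarithm of the latter is $\sum_j\ell_j(u_j)$, where
\[
\ell_j(t)=t\,e_j+\tfrac12\sum_{n,l}\ell_l\big(c_{nlj}\,t^{2^n}\big)
\]
and $e_j$ is the $j$-th unit vector. Solving $\log(\iota u)=-\log(u)$ gives
\[
\iota^*u_l=-u_l-\sum_{n,j}c_{nlj}u_j^{2^n}+(\text{terms of degree}\geq2\text{ in the }c_{nlj}).
\]
This series is homogeneous of weight $w_l$ if $c_{nlj}$ is given the weight $w_l-2^nw_j$. Now specialize. If $j=\pi(i)$ and $n>h_i$, then $2^nw_j\geq2(w_i+1)>2$. Thus every non-zero $c_{nlj}$ has weight $\leq-1$, and the terms of degree $\geq2$ in these constants have weight $\geq w_l+2$ in the $u_j$. This proves \eqref{form} in the completion. Since $J$ contains a power of the maximal ideal, the $u_i$ can be approximated by elements of $\OO_{A,0}$.
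\end{proof}

We fix such a type and call its weights the weights of $A$. For a product we may combine the types of the factors. The curve $E$ has weight $\frac13$. A supersingular surface $B\not\cong E^2$ has $h=(1,3)$, $\pi=(1\,2)$ and weights $\frac15,\frac35$.

\section{Quadratic twists}

Let $g\geq2$, and let $\eta\neq0$ be a translation invariant $g$-form on $A$. As $p=2$, it is $\iota$-invariant and trivializes the canonical sheaf of $X$. The singular points of $X$ are the images of the $2^r$ points of order at most $2$.

In this section we assume that $A$, these points, $\eta$ and the parameters $u_i$ are defined over $\FF_q$. The field $\FF_q$ is always supposed to contain a sufficiently large fixed finite field. Put $K=\FF_q(\!(t)\!)$. The form $\eta$ defines a measure on the $K$-points of the smooth locus of $X$ (see \cite{batyrev}). We normalize it so that the points reducing to a given smooth $\FF_q$-point have volume $1$. Proper subvarieties have measure zero, so volumes can be computed on any birational model.

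For a $\pi$-stable subset $I\subset\{1,\dots,g\}$, let $d_I$ be the least common denominator of the $w_i$ with $i\in I$, and let $m_I=d_I^{-1}\prod(2^H-1)$. The product runs over the cycles in $I$, and $H$ is the sum of the $h_i$ along the cycle. In particular $d_\emptyset=m_\emptyset=1$. For odd $s\geq1$ we define
\[
m(s)=\sum_{I:\ d_I\mid s}m_I,\qquad n(s)=\frac{s-1}2-\sum_{i=1}^g\Big\lfloor\frac{sw_i}2\Big\rfloor,
\]
and we set
\[
P(q)=\sum_{s\text{ odd}}m(s)\,q^{n(s)}.
\]
Both $m(s)\geq1$ and $n(s)-(1-\lambda)s/2$ are bounded. Hence the series converges iff $\lambda>1$.

\begin{prop}\label{mass}
The $K$-points of $X$ reducing to a given singular point have volume $1+(q-1)P(q)$.
\end{prop}

\begin{proof}
After a translation, the singular point is the image of $0$. The fibre of $A\to X$ over a smooth $K$-point is given by a quadratic \'etale $K$-algebra $L$, and the point has two preimages on the twist of $A$ by $L$. So the volume equals $\frac12\sum_L\mu(L)$, where $\mu(L)$ is the volume of the set of $K$-points of the twist that reduce to $0$. The two unramified algebras have $\mu(L)=1$.

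A ramified $L$ has the form $K(\theta)$ with $\theta^2+\theta=\phi^2t^{-s}+\cdots$, where $s$ is odd and $\phi\in\FF_q^\times$. By Artin--Schreier theory, there are $2q^{(s-1)/2}$ such fields for each pair $(s,\phi)$. Let $\sigma$ be the involution of $L$, and $v$ its valuation with $v(t)=2$. Then $v(\theta)=-s$. Writing $a\in L$ in the basis $1,\theta$ shows that $v(\sigma a+a)\geq v(a)+s$.

Put $\Delta(u)=\iota(u)+u$. We have to measure the set of $u\in\mathfrak m_L^g$ with $\sigma u+u=\Delta(u)$. Define
\[
\nu(u)=\min_i\big(v(u_i)-sw_i\big),\qquad \mathcal B=\{\nu\geq0\},\qquad\mathcal B^+=\{\nu>0\}.
\]
Every solution lies in $\mathcal B$. Indeed, let $u\neq0$ be a solution and let $\rho=\min v(u_j)/w_j$ be attained at $j=\pi(i)$. By \eqref{form},
\[
\rho(w_i+1)=v(\Delta_i(u))\geq v(u_i)+s\geq\rho w_i+s,
\]
so $\rho\geq s$.

Consider the map $\Phi(u)=u+\theta\Delta(u)$ from $\mathcal B$ to itself. The quotient $\mathcal B/\mathcal B^+$ has one coordinate $\xi_i\in\FF_q$ for each $i$ with $sw_i\in\mathbb Z$, and these indices form a $\pi$-stable set. We take the $\xi_i$ to be coefficients with respect to a uniformizer $\varpi$ such that $\varpi^2/t$ reduces to $1$. Then $\Phi$ induces the map
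\begin{equation}\label{reduction}
\xi_i\longmapsto\xi_i+\phi\,\xi_{\pi(i)}^{2^{h_i}}.
\end{equation}
For $u\neq u'$ in the same coset of $\mathcal B^+$, formula \eqref{form} gives
\[
\nu\big(\theta\Delta(u)-\theta\Delta(u')\big)>\nu(u-u'),\qquad v\Big(\theta\,\frac{\partial\Delta_i}{\partial u_j}(u)\Big)>s(w_i-w_j).
\]
Therefore $\Phi$ maps each coset bijectively onto a coset, and its Jacobian determinant is a unit. The involution $\iota\sigma$ preserves each coset and satisfies $\Phi(\iota\sigma u)=\sigma\Phi(u)$. So $\Phi$ gives local coordinates over $K$ on the twist, and $u\in\mathcal B$ is a solution iff $\Phi(u)\in K^g$. No $sw_i$ is an even integer, whence $K^g\cap\mathcal B\subset\mathcal B^+$. We conclude that
\[
\mu(L)=\#\{\text{zeros of \eqref{reduction}}\}\cdot q^{-\sum\lfloor sw_i/2\rfloor}.
\]

It remains to sum over $\phi$. The support $I$ of a zero is $\pi$-stable with $d_I\mid s$. The pairs $(\phi,\xi)$ with support $I$ are the $\FF_q$-points of a one-dimensional subgroup of $\Gm\times\Gm^I$. Its identity component is parametrized by $z\mapsto(z^{-d_I},(z^{d_Iw_i})_i)$. Each component has $d_I$ geometric points with $\phi=1$, and there are $\prod(2^H-1)$ such points in total. So the group has $m_I$ components and $m_I(q-1)$ rational points. The fields with given $s$ thus contribute $(q-1)m(s)q^{n(s)}$.
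\end{proof}

\begin{cor}\label{count}
If $Y$ is a smooth proper model of $X$ over $\FF_q$ on which $\eta$ has neither zeros nor poles, then
\[
\#Y(\FF_q)=\#X(\FF_q)+2^r(q-1)P(q).
\]
\end{cor}

\begin{proof}
Both sides equal the total volume.
\end{proof}

\begin{example}
For abelian surfaces with weights $(1,1)$ and $(1,\frac13)$, Proposition~\ref{mass} gives $1+4q$ and $1+8q$. This agrees with the rational double points $D_4$ and $D_8$ in \cite{katsura}. Supersingular surfaces have $\lambda=\frac23$ or $\frac45$, and the volume is infinite.
\end{example}

These results will be applied over $k$ by specialization. Finitely many varieties, divisors and birational maps, together with the congruences \eqref{form}, are defined over a finitely generated $\FF_2$-subalgebra of $k$. Passing to a general closed point of its spectrum preserves the type, the order of $\eta$ along the divisors, and the Betti numbers.

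\section{Canonical and terminal singularities}

Throughout this section $g\geq3$. Multiplying the equations \eqref{weights} gives
\begin{equation}\label{product}
\prod_i\big(1+w_i^{-1}\big)=2^{2g-r}\leq4^g.
\end{equation}
The function $\log(1+w^{-1})$ is strictly convex, so $1+g/\lambda\leq4$. Thus $\lambda\geq g/3$, and equality forces all $w_i=\frac13$, that is, $A\cong E^g$. In particular, $\lambda>1$ unless $A\cong E^3$.

Table~\ref{types} lists the types with $g=3$ and $r=0$. These are the types with $\sum h_i=6$ in which no cycle consists of ones only.

\begin{table}[ht]
\centering
\begin{small}
\begin{tabular}{@{}clll@{}}\toprule
row & $h_i$ along the cycles & weights & $\lambda$\\ \midrule
1 & $(2)(2)(2)$ & $1/3,\ 1/3,\ 1/3$ & $1$\\
2 & $(1,3)(2)$ & $1/5,\ 3/5,\ 1/3$ & $17/15$\\
3 & $(1,2,3)$ & $11/63,\ 37/63,\ 25/63$ & $73/63$\\
4 & $(1,3,2)$ & $19/63,\ 41/63,\ 13/63$ & $73/63$\\
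5 & $(1,2)(3)$ & $3/7,\ 5/7,\ 1/7$ & $9/7$\\
6 & $(1,1,4)$ & $1/9,\ 5/9,\ 7/9$ & $13/9$\\ \bottomrule
\end{tabular}
\end{small}
\vspace{1mm}
\caption{Types with $g=3$ and $r=0$}\label{types}
\end{table}

\begin{lemma}\label{list}
If $n(s)\geq g-2$ for some odd $s$, then $A\cong E^4$, or $A$ belongs to one of the rows $1$--$4$ of Table~\ref{types}.
\end{lemma}

\begin{proof}
Put $k_i=\lfloor sw_i/2\rfloor+1$. Then $w_i<2k_i/s$, and the hypothesis reads $\sum k_i\leq(s+3)/2$. Hence $s\geq2g-3$ and $s(\lambda-1)<3$. With $\lambda\geq g/3$ we get $s(g-3)<9$, so $g\leq4$.

Let $g=4$, so that $s\in\{5,7\}$, and suppose that $A\not\cong E^4$. Then $h_i=1$ for some $i$, and $w_{\pi(i)}=(1+w_i)/2>\frac12$. For $s=5$ this is impossible, as all $k_j=1$. For $s=7$, three weights are less than $\frac27$ and the fourth is less than $\frac47$. This forces $w_i<\frac17$. The product in \eqref{product} then exceeds $8\cdot(\frac92)^2\cdot\frac{11}4>4^4$, a contradiction.

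Let $g=3$. A weight equal to $1$ would give $n(s)\leq0$, so $r=0$. In rows $5$ and $6$ the bound $s(\lambda-1)<3$ leaves $s\leq9$, and $n(s)\leq0$ for these values.
\end{proof}

\begin{lemma}\label{split}
If $A$ belongs to row $2$, then $A\cong B\times E$ with $B\not\cong E^2$ supersingular.
\end{lemma}

\begin{proof}
By \eqref{kraft} we have $F\gamma_2\equiv\gamma_1$, $F\gamma_1\equiv V^2\gamma_2$ and $F\gamma_3\equiv V\gamma_3$ modulo $2M$. The submodule $M_0$ spanned by $FM$, $VM$ and $\gamma_3$ has colength one. Both $FM_0$ and $VM_0$ are spanned by $2M$, $V^2\gamma_2$ and $V\gamma_3$. So $M_0$ has $a$-number $3$, and $A\cong E^3/\alpha_2$. The subgroup $\alpha_2$ corresponds to the line $M/M_0$ in $V^{-1}M_0/M_0\cong k^3$.

On the Dieudonn\'e module of $E$ over $\FF_2$ we have $F=-V$. Hence $\tau=V^{-1}F$ acts on $k^3$ by raising the coordinates to the fourth power. From $F^2\gamma_2\equiv V^2\gamma_2$ we get $\tau^2\gamma_2\in\gamma_2+\tau M$. Thus $M+\tau M$ is $\tau$-stable, and our line lies in a plane defined over $\FF_4$. The ring $\mathbb Z[\omega]$ of Eisenstein integers acts on $E$, and $\mathrm{SL}_3(\mathbb Z[\omega])\to\mathrm{SL}_3(\FF_4)$ is onto. We may therefore assume that $\alpha_2\subset E^2\times0$, and take $B=E^2/\alpha_2$. As $A\not\cong E^3$, we have $B\not\cong E^2$.
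\end{proof}

The discrepancy of a prime divisor over $X$ is the order of $\eta$ along it. Recall that $X$ is canonical if all exceptional divisors on normal models over $X$ have discrepancy $\geq0$, and terminal if they have discrepancy $>0$.

\begin{prop}\label{canonical}
If $A\not\cong E^3$, then $X$ is canonical and not separably uniruled. If $A$ is not listed in Lemma~\ref{list}, then $X$ is terminal.
\end{prop}

\begin{proof}
Let $\Gamma$ be an exceptional divisor of discrepancy $d\leq0$. Its centre is a singular point. Choose a birational morphism $U\to X$ such that $U$ and $\Gamma\subset U$ are smooth and $\operatorname{div}(\eta)=d\Gamma$, and specialize to a finite field. The points of $U(\FF_q[\![t]\!])$ reducing to $\Gamma$ have infinite volume if $d<0$. This contradicts Proposition~\ref{mass}, since $\lambda>1$. If $d=0$, their volume is $\#\Gamma(\FF_q)$, which grows like $q^{g-1}$. Then $n(s)\geq g-2$ for some $s$, and Lemma~\ref{list} applies.

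Suppose that $\PP^1\times U'\dashrightarrow X$ is dominant and separable, with $U'$ smooth of dimension $g-1$. Every prime divisor of $\PP^1\times U'$ dominates a divisor on some normal model of $X$. So $\eta$ pulls back to a non-zero regular $g$-form on $\PP^1\times U'$, which is absurd.
\end{proof}

\begin{prop}\label{necessary}
Suppose that $A\not\cong E^3$ and that $X$ is birational to a smooth projective variety $Y$ with $K_Y$ nef. Then $A\cong E^4$ or $A\cong B\times E$ as in Lemma~\ref{split}.
\end{prop}

\begin{proof}
Since $X$ is canonical, the divisor of $\eta$ on $Y$ is effective. Its pullback to the normalized graph of $Y\dashrightarrow X$ is nef. It is also exceptional over $X$, because discrepancies over $Y$ are non-negative and $\eta$ has no zeros on $X$. By the negativity lemma (\cite{km}, Lemma~3.39) it vanishes, so $\eta$ trivializes $K_Y$.

Assume that $X$ is terminal. Then every prime divisor of $Y$ is a divisor of $X$. By purity, the normalization $Y'$ of $Y$ in $k(A)$ is \'etale over $Y$. The birational map $Y'\dashrightarrow A$ is a morphism, and it is \'etale because $\eta$ has no zeros on $Y'$. Hence $Y'=A$ and $\iota$ acts freely, a contradiction.

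It remains to exclude rows $3$ and $4$. There $n(s+126)=n(s)-10$. Also $m(s)=2$ if $63\mid s$, and $m(s)=1$ otherwise. Thus
\[
(q-1)P(q)=\frac{Q(q)}{1+q+\dots+q^9},\qquad Q\in\mathbb Z[q,q^{-1}],\quad Q(1)=64.
\]
By Corollary~\ref{count}, this rational function takes integer values at infinitely many integers. So it is a polynomial. Its coefficients are integers, as the denominator is monic. But its value at $1$ is $64/10$.
\end{proof}

\section{The superspecial threefold}

Let $\omega\in k$ be a primitive third root of unity. The hypersurface
\begin{equation}\label{T}
T\colon\quad y^2+\zeta^3y=x^3+\xi^3
\end{equation}
in $\mathbb A^4$ will be used here and in Section~6. The substitution
\begin{equation}\label{subst}
\xi=b+c+z^2,\qquad x=\omega b+\omega^2c+z^2,\qquad y=z(\xi+x)
\end{equation}
gives $\xi^2+\xi x+x^2=bc+z^4+z^2(\xi+x)$. Hence it defines a birational morphism to $T$ from
\begin{equation}\label{Tprime}
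T'\colon\quad bc=z^4+\zeta^3z.
\end{equation}
Denote by $(x_i,y_i)$ the coordinates on the factors of $E^n$. Then $\iota$ fixes $x_i$ and sends $y_i$ to $y_i+1$. Setting $\zeta=1$ and $(\xi,x,y)=(x_1,x_2,y_1+y_2)$, we find that $k(E^2/\iota)=k(b,c,z)$ with $bc=z^4+z$.

\begin{prop}\label{rational}
The Kummer variety $E^3/\iota$ is rational.
\end{prop}

\begin{proof}
Its function field $L$ is generated over $k(b,c,z)$ by
\[
d=x_3+z^2,\qquad e=y_1+y_3+z(x_1+x_3).
\]
We apply the identity $x^3+z^2x^2+zx=(x+z^2)^3+bc(x+z^2)+z^3$ to $x_1$ and $x_3$, and add the results. This gives
\[
e^2+e=d^3+b^3+c^3+bcd=l_0l_1l_2,\qquad l_j=d+\omega^jb+\omega^{2j}c.
\]
Put $e_1=e/l_1$ and $e_2=(e+1)/l_2$. Then $l_0=e_1e_2$ and $e_1l_1+e_2l_2=1$. In terms of $\alpha=\omega^2e_1+\omega e_2$ and $\beta=\omega e_1+\omega^2e_2$, we get $L=k(\alpha,\beta,b,c,z)$ with
\[
\alpha^3+\beta^3+\alpha b+\beta c=1,\qquad bc=z^4+z.
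\]
In particular $L$ is algebraic over $k(\alpha,\beta,z)$, so $\alpha,\beta,z$ are algebraically independent.

Now put $u=b/(\beta z)$ and $t=(u+1)z$. As $\beta c=(z^3+1)/u$, the first equation becomes
\[
u\prod_{j=0}^2\big(uz+\omega^j\alpha+\omega^{2j}\beta\big)=(u+1)\prod_{j=0}^2(t+\omega^j).
\]
If the right side were zero, then $t\in\FF_4$, and the left side would be non-zero because $uz=z+t$. So we may define the non-zero elements
\[
v_j=\frac{uz+\omega^j\alpha+\omega^{2j}\beta}{t+\omega^j},\qquad j=0,1,2.
\]
Their product is $(u+1)/u$, and $L=k(v_0,v_1,v_2,t)$. The three numerators add up to $uz=t/(v_0v_1v_2)$. Therefore
\[
t\,\Big(v_0+v_1+v_2+\frac1{v_0v_1v_2}\Big)=v_0+\omega v_1+\omega^2v_2.
\]
The coefficient of $t$ is non-zero. Otherwise the $v_j$ would satisfy two coprime equations, and $L$ would have transcendence degree at most $2$. Hence $L=k(v_0,v_1,v_2)$.
\end{proof}

\section{Calabi--Yau threefolds}

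We begin with a general construction. A \emph{base} for an abelian variety $A'$ is a smooth projective variety $Z$ birational to $A'/\iota$, together with an effective divisor $D$, subject to the following condition. Near every point of $Z$ there are an equation $\zeta$ of $D$, a regular function $a$ and an element $\theta\in k(A')$ with
\[
\iota^*\theta=\theta+1,\qquad\theta^2+\theta=a/\zeta^6.
\]

\begin{lemma}\label{weierstrass}
The plane cubics $y^2+\zeta^3y=x^3+a$ glue to a flat projective morphism $f\colon W\to Z$, which is smooth except at the cusps $\zeta=x=0$. The variety $W$ is birational to $(A'\times E)/\iota$, and
\[
K_W\sim f^*(K_Z+D),\qquad H^i(\OO_W)\cong H^i(\OO_Z)\oplus H^{i-1}(\OO_Z(-D)).
\]
\end{lemma}

\begin{proof}
Let $x_E,y_E$ be the coordinates on $E$. The invariants $x=\zeta^2x_E$ and $y=\zeta^3(y_E+\theta)$ generate $k(A'\times E)^\iota$ over $k(Z)$ and satisfy the cubic equation. For another choice $(\theta',a')$, the element $b=\zeta^3(\theta+\theta')$ of $k(Z)$ satisfies $b^2+\zeta^3b=a+a'$, so it is regular. Hence the cubics glue. The relative dualizing sheaf is generated by $dx/\zeta^3=dx_E/\zeta$, so it is $f^*\OO_Z(D)$. By duality $R^1f_*\OO_W=\OO_Z(-D)$, and the zero section splits the Leray spectral sequence.
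\end{proof}

Let $B\not\cong E^2$ be a supersingular abelian surface. The minimal resolution of $B/\iota$ is described in \cite{katsura}. We construct it again, because we need local equations for the double cover. Write $\Tr\beta=\beta+\iota^*\beta$ and $\Nm\beta=\beta\cdot\iota^*\beta$, and let $\doteq$ denote equality up to a unit.

\begin{prop}\label{surface}
There is a base $(S,D)$ for $B$ with $D=2C_0+C_1+\dots+C_4\sim-K_S$. At every point of $D$, the surface $S$ has regular parameters $c,e$ for which $\zeta$ and $a$ are given, up to units, by Table~\ref{local}.
\end{prop}

\begin{table}[ht]
\centering
\begin{small}
\begin{tabular}{@{}cllll@{}}\toprule
row & curves through the point & $\Tr\beta$ & $\zeta$ & $a$\\ \midrule
1 & $C_0$ & $c^5$ & $c^2$ & $c^2e$\\
2 & $C_0,\ C_i$ \ $(1\leq i\leq3)$ & $c^5e^3$ & $c^2e$ & $c^2e$\\
3 & $C_i$ \ $(1\leq i\leq3)$ & $e^3$ & $e$ & $e$\\
4 & $C_0,\ C_4$ & $c^5e^2$ & $c^2e$ & $c^2e^3$\\
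5 & $C_4$ & $e^2$ & $e$ & $e^3$ or $ce^3$\\ \bottomrule
\end{tabular}
\end{small}
\vspace{1mm}
\caption{Local equations along $D$; the element $\beta$ is defined in the proof}\label{local}
\end{table}

\begin{proof}
We use the argument of Kir\'aly and L\"utkebohmert \cite{kl}. Let $R$ be the local ring of a normal surface at a fixed point of an involution. Suppose that $\beta\in\mathfrak m_R$ and that $\Tr\beta$ divides all traces; it suffices to test this on generators of $\mathfrak m_R$. For every $\alpha\in R$, the element $\alpha+\beta\Tr\alpha/\Tr\beta$ is invariant. Hence $R=R^\iota\oplus R^\iota\beta$, the different is $(\Tr\beta)$, and we may take
\[
\theta=\beta/\Tr\beta,\qquad a=\zeta^6\Nm\beta/(\Tr\beta)^2.
\]
Two invariants generating an ideal of colength $2$ in $R$ are then regular parameters of $R^\iota$. This applies in particular if $\alpha,\beta$ are regular parameters of $R$ with $\Tr\alpha\in(\alpha\Tr\beta)$. In that case $R^\iota$ has regular parameters $c\doteq\alpha$ and $e=\Nm\beta$.

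By Proposition~\ref{normal}, there are parameters $u,v$ at $0\in B$ with
\[
\iota^*u\equiv u+v^2,\quad\iota^*v\equiv v+u^8\quad\text{modulo } J=(v^4,u^2v^3,u^5v^2,u^8v,u^{11}).
\]
Take the normalized blow-up of the origin in the ideal $(u^3,v)(u^2,v)$. It has two exceptional curves $G_0$ and $G_4$, along which $(u,v)$ vanish to orders $(1,3)$ and $(1,2)$. There are three charts, and the formulas below show that $\iota$ lifts.

\emph{First chart: $v=u^3t$.} Here $J\subset(u^{11})$, so
\[
\iota^*u=u\big(1+u^5t^2+O(u^{10})\big),\qquad\iota^*t=t+u^5(1+t^3)+O(u^8).
\]
At a point $t=t_0$ of $G_0$ with $t_0^3\neq1$, take $\alpha=u$ and $\beta=t+t_0$. Then $\Tr\beta\doteq\alpha^5$ and $\Tr\alpha\in(\alpha^6)$. At the other three points $\rho=1+t^3$ is a parameter, and
\[
\iota^*\rho=\rho(1+u^5t^2)+O(u^8).
\]
Blow up these points, obtaining curves $G_1,G_2,G_3$. At $G_0\cap G_i$ take $\alpha=u/\rho$ and $\beta=\rho$. Then $\Tr\beta\doteq\alpha^5\beta^6$ and $\Tr\alpha\in(\alpha^9\beta^7)$. At the other points of $G_i$ take $\beta=u$ and $\alpha=\rho/u+\text{const}$. Then $\Tr\beta\doteq\beta^6$ and $\Tr\alpha\in(\beta^7)$. Here the invariant $c=\alpha+\beta\Tr\alpha/\Tr\beta$ is congruent to $\alpha$ modulo $\beta^2$, so $c$ and $e=\Nm\beta$ are again regular parameters.

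\emph{Second chart: $u=\alpha\beta$, $v=\alpha^3\beta^2$.} Here $J\subset(\alpha^{11}\beta^8)$, and
\[
\iota^*\beta=\beta\big(1+\alpha^5\beta^3+O(\alpha^5\beta^6)\big),\qquad\iota^*\alpha=\alpha\big(1+O(\alpha^5\beta^6)\big).
\]
Along $G_4=\{\beta=0\}$ we get $\Tr\beta\doteq\alpha^5\beta^4$. The invariant $\alpha+\beta\Tr\alpha/\Tr\beta$ equals $\alpha(1+O(\beta^3))$. After adding a constant, it forms a regular system of parameters with $e=\Nm\beta$.

\emph{Third chart: $u^2=v\gamma$.} Only the origin remains to be considered. We have $J+(u^8)\subset(v^4)$, whence $\Tr u\doteq v^2$, $\Tr v\in(v^4)$ and $\Tr\gamma\in(v^3)$. Take $\beta=u$. The invariants $e=v+u\Tr v/\Tr u\doteq v$ and $c=\Nm u/e$ generate the ideal $(v,\gamma)$, which has colength $2$. Note that now $\Nm\beta=ce$.

So the quotient $S$ of the modified surface is smooth and projective. Let $C_i$ be the image of $G_i$. Then $C_0$ pulls back to $G_0$, and $C_i$ to $2G_i$ for $i\geq1$. The invariant $2$-form and the different have divisors
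\[
3G_0+4(G_1+G_2+G_3)+2G_4\quad\text{and}\quad5G_0+6(G_1+G_2+G_3)+4G_4.
\]
Hence $K_S\sim-D$. The table follows from the values of $\Tr\beta$ and $\Nm\beta$. Outside $D$ the cover is \'etale, so $(S,D)$ is a base.
\end{proof}

We now resolve the Weierstra\ss\ model by blowing up curves, as Miranda \cite{miranda} does in characteristic zero.

\begin{prop}\label{threefold}
The variety $(B\times E)/\iota$ is birational to a Calabi--Yau threefold.
\end{prop}

\begin{proof}
Let $W\to S$ be as in Lemma~\ref{weierstrass}. The surface $S$ is rational \cite{katsura}, so $K_W\sim0$ and $H^1(\OO_W)=H^2(\OO_W)=0$. We shall three times blow up a smooth curve of double points on a threefold that is locally a hypersurface in a smooth fourfold. This preserves $K$ by adjunction. It preserves $H^i(\OO)$ because $\OO$ and $\OO(2G)$ have derived direct image $\OO$, where $G$ is the exceptional divisor over the fourfold.

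The function $a$ vanishes along $D$, so the cusps are given by $x=y=0$. A cusp is singular on $W$ iff $da$ vanishes there. By Table~\ref{local}, this happens exactly over $C_0\cup C_4$.

First blow up the curve $x=y=c=0$ over $C_0$. Write $a=c^2a'$ and $\zeta^3=c^6\kappa$. In the $c$-chart the equation is
\[
y^2+c^5\kappa y=cx^3+a'.
\]
The only point of an exceptional fibre outside this chart is $(x:y:c)=(1:0:0)$. It is smooth, since the equation there has the linear term $x$. In rows $1$ and $2$ we have $a'\doteq e$, so the $c$-chart is smooth along the fibre as well. In row $4$ the only singular point on the fibre is $x=y=0$.

The singular locus is now a smooth curve over $C_4$. It is locally given by $x=y=e=0$ on
\[
y^2+e^3\kappa' y=\mu_0x^3+\mu_1e^3.
\]
Here $\mu_0,\mu_1$ are functions on $S$, one of them is a unit, and the other is a unit or $\doteq c$. Blow up this curve. The exceptional locus lies in the $x$-chart and the $e$-chart. In both, the equation has the form $y^2=\varepsilon\psi$, where $\varepsilon$ defines the exceptional divisor and $\psi$ reduces modulo $\varepsilon$ to the dehomogenization of $\mu_0x^3+\mu_1e^3$. This binary cubic defines a smooth curve in the $\PP^1$-bundle over $C_4$ with coordinates $(x:e)$. So the singular locus is the smooth curve $y=\varepsilon=\psi=0$, and along it $y,\varepsilon,\psi$ are part of a regular system of parameters of the ambient fourfold. A third blow-up resolves this curve of $A_1$-singularities.
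\end{proof}

\section{The superspecial fourfold}

Our aim is a base for $E^3$ with $D\sim-K_Z$ whose Weierstra\ss\ model has a small resolution. All singularities that occur come from the hypersurface $T$ of \eqref{T}, which is singular only at the origin. Let $\Gm$ act on $(\zeta,\xi,x,y)$ with weights $(1,2,2,3)$.

Let $N$ be the total space of $\OO(-1)^{\oplus2}$ over $\PP^1$, with homogeneous coordinates $t_0,t_1$ on the base and $r_0,r_1$ on the fibres. Together with \eqref{subst}, the formulas
\begin{equation}\label{N}
\zeta=t_0r_1+t_1r_0,\quad z=t_0r_1,\quad b=t_1r_1(z+\omega\zeta),\quad c=t_0r_0(z+\omega^2\zeta)
\end{equation}
define a morphism $N\to T'\to T$. We extend it to a simultaneous resolution by the classical method of \cite{brieskorn}.

\begin{lemma}\label{small}
There is a projective $\Gm$-equivariant resolution $\tilde T\to T$ which is an isomorphism outside the origin, has a one-dimensional exceptional fibre, and contains $N$ as an open subset. The function $\zeta$ is smooth on $\tilde T$. At the points of the exceptional fibre outside $N$ we have $d\zeta\wedge d\xi\neq0$. The higher direct images of $\OO_{\tilde T}$ vanish.
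\end{lemma}

\begin{proof}
Put $l=\xi+x$ and blow up the divisor $y=l=0$. One chart is $T'$. In the other we have $l=z'y$ and $y+\zeta^3=z'(\xi^2+\xi l+l^2)$. So along the complement $z'=0$ of $T'$, the functions $\zeta,\xi,z'$ are local coordinates.

Write $T'$ as $bc=p_1p_2p_3p_4$ with
\[
(p_1,p_2,p_3,p_4)=(z+\omega\zeta,\ z,\ z+\zeta,\ z+\omega^2\zeta).
\]
Blow up successively the strict transforms of the divisors $b=p_i=0$ for $i=1,2,3$. The preimage of $T'$ is covered by four affine spaces $U_i$ with coordinates $\zeta,\alpha_i,\beta_i$, where
\[
p_i=\alpha_i\beta_i,\qquad b=\alpha_i\,p_1\cdots p_{i-1},\qquad c=\beta_i\,p_{i+1}\cdots p_4.
\]
We have $U_2\cup U_3=N$: take $(\alpha_2,\beta_2)=(r_1,t_0)$ where $t_1=1$, and $(\alpha_3,\beta_3)=(t_1,r_0)$ where $t_0=1$. The remaining points of $U_1$ and $U_4$ with $\zeta=0$ lie on the lines $\beta_1=0$ and $\alpha_4=0$. On these lines $\xi$ restricts to $\alpha_1$ and $\beta_4$, respectively.

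Finally, the fibre $\zeta=0$ is a resolution of the rational double point $y^2=x^3+\xi^3$. The higher direct images vanish on this fibre, and hence on $T$ by Nakayama's lemma.
\end{proof}

Given a base $(Z,D)$ for $E^n$ and a local equation $\zeta$ of $D$, put $\xi_i=\zeta^2x_i$. Wherever $\xi_i$ is regular, we can take $\theta=y_i$ and $a=\xi_i^3$. Call the base \emph{good} if $D$ is smooth and contains pairwise disjoint smooth divisors $\Sigma_1,\dots,\Sigma_n$ with the following properties:
\begin{itemize}
\item[$(a)$] Near each point of $\Sigma_i$, the function $\xi_i$ is regular, $d\zeta\wedge d\xi_i$ has no zeros, and $\Sigma_i=\{\zeta=\xi_i=0\}$.
\item[$(b)$] At every other point of $D$, some $\xi_i$ is a unit with $d\zeta\wedge d\xi_i\neq0$.
\item[$(c)$] For $i<j$, the function $\xi_i$ is a unit at the generic points of $\Sigma_j$.
\end{itemize}

\begin{lemma}\label{resolve}
The Weierstra\ss\ model $W$ of a good base has a projective small resolution $\tilde W$. Near its singular points it is obtained from $\tilde T\to T$ by smooth base change. In particular, $K_{\tilde W}$ is the pullback of $K_W$, and $H^i(\OO_{\tilde W})=H^i(\OO_W)$.
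\end{lemma}

\begin{proof}
Over an open set $U$ on which $\xi_i$ is regular, the complement of the zero section is $U\times_{\mathbb A^2}T$, where $U$ maps to $\mathbb A^2$ by $(\zeta,\xi_i)$. By $(a)$ and $(b)$, the singular points of $W$ are therefore the cusps over the $\Sigma_i$, and near them the projection to $T$ is smooth. Changing $\zeta$ by a unit changes this projection by the action of $\Gm$. So the pullbacks of $\tilde T$ glue to a proper small resolution $\tilde W$.

To prove projectivity, choose a $\Gm$-invariant Weil divisor $H$ on $T$ whose strict transform on $\tilde T$ is relatively ample. Pull it back, by means of $\xi_i$, to the open subset of $W$ on which the projection to $T$ is defined and avoids the origin. Let $H_i$ be the closure of this divisor in $\tilde W$. It has positive degree on the contracted curves over $\Sigma_i$. For $j>i$, it has degree zero on the contracted curves over general points of $\Sigma_j$: by $(c)$, it comes from a Cartier divisor on $W$ there. The exceptional locus is a locally trivial fibration over $\Sigma_j$, so these degrees are locally constant on $\Sigma_j$. Hence $\sum_i m^{n-i}H_i$ is relatively ample for $m\gg0$.
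\end{proof}

\begin{lemma}\label{quadric}
The quadric $Q=\PP^1\times\PP^1$ with its diagonal $D_Q$ is a good base for $E^2$.
\end{lemma}

\begin{proof}
Give $Q$ the coordinates $(t_0:t_1)$ and $(r_0:r_1)$. Then \eqref{N} and \eqref{subst} define forms $\zeta,\xi,x,y$ of bidegrees $(1,1)$, $(2,2)$, $(2,2)$, $(3,3)$, and $\zeta=0$ is the diagonal. Put $x_1=\xi/\zeta^2$, $x_2=x/\zeta^2$ and $y_1+y_2=y/\zeta^3$. This gives a birational map to $E^2/\iota$. Indeed, for $t_0=r_0=1$ we have $c/\zeta^2=(z/\zeta+\omega^2)/\zeta$, so $\zeta=t_1+r_1$ and $z=r_1$ can be recovered from $z/\zeta$ and $c/\zeta^2$.

On the diagonal, with $t=t_1/t_0$, the two quartic forms are
\[
\xi=t^3+t^2+t,\qquad x=\omega t^3+t^2+\omega^2t.
\]
The first has simple zeros at $\Sigma_1=\{0,\omega,\omega^2,\infty\}$. Its derivative $(t+1)^2$ vanishes only at $\Sigma_2=\{1\}$. At this point $\xi\neq0$, and $x$ has a simple zero.
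\end{proof}

\begin{prop}\label{base3}
There is a good base $(Z,D)$ for $E^3$ with $D\sim-K_Z$ and $H^i(\OO_Z)=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $f\colon\tilde W\to Q$ be the resolved Weierstra\ss\ model of $(Q,D_Q)$. We have $K_Q\sim-2D_Q$, and $\OO_Q(-D_Q)$ has no cohomology. Hence $K_{\tilde W}\sim-f^*D_Q$ and $H^i(\OO_{\tilde W})=0$ for $i>0$. The divisor $f^*D_Q$ is smooth by Lemma~\ref{small}. Over each of the five points of $\Sigma_1\cup\Sigma_2$, it contains a copy of the zero section of $N$. Let $Z$ be the blow-up of these five curves, and $D$ the strict transform of $f^*D_Q$. Then $D$ is smooth, $K_Z\sim-D$, and the cohomology of $\OO$ is unchanged.

For $i=1,2$, consider the fibres of $D\to D_Q$ over $\Sigma_i$. Let $\Sigma_i'$ be the union of those components which do not lie in an exceptional divisor of $Z\to\tilde W$. Let $\Sigma_3'$ be the closure of the curve of cusps over $D_Q\smallsetminus(\Sigma_1\cup\Sigma_2)$. Condition $(c)$ for the $\Sigma_i'$ follows from Lemma~\ref{quadric}. We verify the condition for a base, $(a)$, $(b)$ and disjointness at every point of $Z$.

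Where $W\to Q$ is smooth, everything is inherited from $Q$. At a cusp over $D_Q\smallsetminus(\Sigma_1\cup\Sigma_2)$, the functions $\zeta$, $x=\xi_3$ and $y$ are local coordinates, which gives $(a)$ for $\Sigma_3'$.

It remains to consider the points over a singular point of $W$, lying above $\Sigma_i$, say. Here $W$ is \'etale over $T$. The curve of cusps $\zeta=x=0$ in $T$ has a single branch, whose strict transform is the line $t_0=t_1$, $r_0=r_1$ in $N$. So the points outside $N$ are not on $\Sigma_3'$, and Lemma~\ref{small} gives $(a)$ for $\Sigma_i'$ there. The blow-up of $N$ along the zero section is a line bundle over a second copy of $Q$. If $e$ is a fibre coordinate, the functions $\zeta,\xi,x$ are $e,e^2,e^2$ times the forms of Lemma~\ref{quadric}. Thus the data
\[
D,\ x_i,\ x_3,\ \Sigma_i',\ \Sigma_3'\qquad\text{are the pullbacks of}\qquad D_Q,\ x_1,\ x_2,\ \Sigma_1,\ \Sigma_2
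\]
under a smooth morphism. All conditions follow again from Lemma~\ref{quadric}.
\end{proof}

\begin{cor}\label{fourfold}
The variety $E^4/\iota$ is birational to a Calabi--Yau fourfold.
\end{cor}

\begin{proof}
Apply Lemmas~\ref{weierstrass} and \ref{resolve} to the base of Proposition~\ref{base3}. By Serre duality, $H^{i-1}(\OO_Z(-D))=0$ for $i<4$.
\end{proof}

\section{Betti numbers and liftings}

Let $Y$ be one of the varieties from Proposition~\ref{threefold} and Corollary~\ref{fourfold}.

\begin{prop}\label{betti}
The Betti numbers of $Y$ are those stated in the theorem.
\end{prop}

\begin{proof}
By Proposition~\ref{canonical}, the form $\eta$ is regular on $Y$, hence nowhere zero. Specialize to a finite field on which Frobenius acts on $H^1(A)$ as the scalar $\sqrt q$. Then $\#X(\FF_q)=\sum_i\binom{2g}{2i}q^i$.

For $B\times E$ we have $n(s+30)=n(s)-2$. Among the odd $s<30$, we get $n(s)=1$ for $s=3,5,9$, and $n(s)=-1$ for $s=21,25,27$, and $n(s)=0$ otherwise. Moreover $m(s)=1,2,4,8$ according as $\gcd(s,15)=1,3,5,15$. Hence
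\[
(q-1)P(q)=(q-1)\,\frac{8q+16+8q^{-1}}{1-q^{-2}}=8q^2+8q.
\]
For $E^4$ we have $n(s+6)=n(s)-1$. For $s=1,3,5$ we get $n(s)=0,1,2$ and $m(s)=1,86,1$. Hence $(q-1)P(q)=q^3+86q^2+q$. By Corollary~\ref{count}, the number $\#Y(\FF_q)$ equals
\[
q^3+23q^2+23q+1\qquad\text{or}\qquad q^4+29q^3+156q^2+29q+1.
\]
The claim follows from the Weil conjectures.
\end{proof}

\begin{prop}\label{nolift}
The variety $Y$ is not the closed fibre of a smooth proper scheme over a discrete valuation ring of characteristic zero.
\end{prop}

\begin{proof}
Suppose that it is. We may assume that the ring is complete. Since $H^1(\OO_Y)=H^2(\OO_Y)=0$, line bundles on $Y$ lift uniquely. Together with semicontinuity, this shows that the geometric generic fibre $Y'$ is a Calabi--Yau variety. It has the same Betti numbers as $Y$.

In dimension three we get $0=b_3\geq h^{3,0}(Y')=1$, the contradiction used in \cite{hirokado}. In dimension four, the Riemann--Roch theorem with $c_1=0$ gives (cf.\ \cite{svw})
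\[
\chi(\Omega^1_{Y'})=4\chi(\OO_{Y'})-\tfrac16c_4=8-\tfrac{216}6=-28.
\]
On the other hand, Hodge theory gives $\chi(\Omega^1_{Y'})=-h^{1,1}-h^{1,3}\leq-29$, because the odd Betti numbers vanish and $h^{1,1}=b_2$.
\end{proof}

\begin{proof}[Proof of the theorem]
Part $(i)$ consists of Propositions~\ref{rational} and \ref{canonical}. A smooth projective rational variety carries free rational curves, so its canonical class is not nef. Thus $(ii)$ follows from Propositions~\ref{necessary} and \ref{threefold} and Corollary~\ref{fourfold}. Propositions~\ref{betti} and \ref{nolift} then give $(iii)$.
\end{proof}

\section{Open questions}

We close with three problems suggested by the constructions above.

\medskip
\noindent
\emph{Crepant resolutions}. Proposition~\ref{threefold} provides a birational model of the Kummer variety. We have not constructed a smooth minimal model that maps to it by a morphism.
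\begin{question}
Does $(B\times E)/\iota$ have a projective crepant resolution? Can it be chosen so that the automorphisms of $B\times E$ lift?
\end{question}

\medskip
\noindent
\emph{Pencils of K3 surfaces}. Schr\"oer's threefolds \cite{schroeer} are smooth pencils of supersingular K3 surfaces, and they also have $b_2=23$ and $b_3=0$.
\begin{question}
Is $(B\times E)/\iota$ birational to such a pencil?
\end{question}

\medskip
\noindent
\emph{Automorphisms of order $p$}. In characteristic $3$, the supersingular elliptic curve $y^3-y=x^2$ has the automorphism $y\mapsto y+1$, which acts diagonally on its powers. There are similar actions on the powers of the Jacobian of $y^p-y=x^2$ for every odd $p$.
\begin{question}
Which of the resulting quotients are rational, and which are birational to Calabi--Yau varieties?
\end{question}

\end{document}
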